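\documentclass[10pt,aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Entropic droplets in glasses: activation barriers to all orders in replica symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the barrier of the replica instanton for entropic droplets,
allowing arbitrary replica symmetry breaking. Contrary to earlier numerical
work, symmetry breaking raises the barrier at every temperature. Matching
upper and lower bounds give the enhancement in closed form near both the
Kauzmann and the dynamical temperature. At the latter it is a function of
the mode coupling exponent parameter $\lambda$ alone. The barrier exponent
changes at $\lambda=1/2$, and for $\lambda<1/2$ the barrier does not vanish.
\end{abstract}

\maketitle

A supercooled liquid has exponentially many amorphous structures available,
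yet it may stay in one of them for hours. What does it cost to leave? Any new
structure must first appear in a finite region and must fit its frozen
surroundings. Does the variety of candidates make that fit cheaper than in
ordinary nucleation, or more expensive? The answer bears directly on how fast
the relaxation time grows on cooling.

In the random first order transition (RFOT) theory, a frozen state decays
through entropic droplets between the Kauzmann temperature $T_K$ and the
dynamical temperature $T_A$~\cite{KW87,KTW89,BB04}. The driving force is the
configurational entropy density $s_c$. A constant surface tension gives a
barrier $\propto s_c^{1-d}$ in $d$ dimensions. Wetting of the interface by
other states was argued to change this to the Vogel-Fulcher form
$s_c^{-1}$~\cite{KTW89}. The Franz-Parisi effective potential~\cite{FP95}
turns the question into an instanton problem, whose replica symmetric (RS)
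solution gives the first of these laws~\cite{Franz05,DSW05}.

Dzero, Schmalian and Wolynes~\cite{DSW05} discovered that the RS instanton is
unstable. They found a solution with one step of replica symmetry breaking
(RSB) numerically, in a planar approximation, and reported a strong reduction
of the surface tension. This has been read as the onset of
wetting~\cite{DSW05,DSW09}. One-step solutions are also known numerically for
the homogeneous potential~\cite{BFP97} and for confined Kac
glasses~\cite{FM07,ZF10}. To our knowledge the RSB barrier has not been
obtained analytically, and the effect of further RSB steps has not been bounded.

In this paper we solve the instanton problem of Ref.~\cite{DSW05}
asymptotically at both ends of the activated regime, with no ansatz for the
droplet shape or the RSB pattern. The cubic replica interaction turns out to
be a sum of two nonnegative terms, one of them a square. Trial states then
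bound the barrier from below, and completing the square bounds it from above.
We confirm the instability but find that its effect has the opposite sign to
the one reported. Near $T_A$ we find a new universal amplitude and a new
exponent. Like Ref.~\cite{DSW05}, we work with the replica saddle point.

We consider the Landau Hamiltonian~\cite{DSW05,DSW09}
\begin{equation}
H=\sum_{a,b}\int d^dr\Big(h[q_{ab}]-\frac u3\sum_c q_{ab}q_{bc}q_{ca}\Big),
\end{equation}
with $h[q]=\frac12(\nabla q)^2+V(q)-\frac u3q^3$ and
$V=\frac t2q^2-\frac w3q^3+\frac y4q^4$. Here $t$ is the reduced temperature
and $u,w,y>0$; Ref.~\cite{DSW05} sets $u=1$. For $t_K=2w^2/9y<t<t_A=w^2/4y$,
the frozen state is the metastable minimum $q^*=(w+a)/2y$ of $V$, where
$a=\sqrt{w^2-4ty}$. We define
\begin{equation}
\begin{gathered}
s=V(q^*)=\tfrac1{24}q^{*3}(w-3a),\qquad c=\tfrac23uq^{*3},\\
M=V''(q^*)=aq^*,\qquad b=V'''(q^*)=w+3a,\\
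\lambda=1-b/2u .
\end{gathered}
\end{equation}
Thus $s=Ts_c$, and at $T_K$ one has $c=Tc_c$, with $c_c$ the configurational
specific heat~\cite{DSW05}. The parameter $\lambda$ is the ratio of the two
cubic couplings of $H$ at $q^*$. Its value $\lambda_A=1-w/2u$ at $T_A$ is the
exponent parameter of mode coupling theory~\cite{lambda}. Below, $\int$
without a measure runs over space, $\xi_+=\max(\xi,0)$, and $C$ denotes
positive constants that depend only on $d,u,w,y$.

Let $p(\mathbf r)\in[0,q^*]$ be the overlap with the initial state. The
effective potential is $2\int h[p]$ plus the quenched free energy of $m\to0$
replicas with Hamiltonian $H-u\sum_{ab}\int p^2q_{ab}$. As usual, the physical
saddle point is the \emph{maximum} over Parisi functions $q(\mathbf r,x)\ge0$
that are nondecreasing in $x$~\cite{MPV,BFP97}. With
$\langle\cdot\rangle=\int_0^1dx$, the replica sums are
$m^{-1}\sum_{a\ne b}F(q_{ab})\to-\langle F(q)\rangle$ and
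$m^{-1}\mathrm{Tr}\,q^3\to\langle xq^3+3q\int_0^xq^2dx'\rangle$.
Subtracting $s$ per unit volume, we obtain
\begin{equation}
\Omega[p]=\max_q\Big\{2L[p]-\langle L[q]\rangle-u\int K\Big\},
\label{Om}
\end{equation}
where $L[p]=\int[\frac12(\nabla p)^2+V(p)-s]$ and
\begin{equation}
K=\tfrac23p^3-p^2\langle q\rangle
+\Big\langle q\int_0^xq^2dx'-\tfrac13(1-x)q^3\Big\rangle .
\label{K0}
\end{equation}
The stationarity conditions of Eq.~(\ref{Om}) are the coupled instanton
equations of Ref.~\cite{DSW05}.

For $q'\le q$ one has
$\int_0^\infty(q-v)_+(q'-v)_+dv=\frac12qq'^2-\frac16q'^3$. The last average in
Eq.~(\ref{K0}) therefore equals $\int_0^\infty\langle(q-v)_+\rangle^2dv$.
The same integral gives
$2\int_0^\infty(q-v)_+(p-v)_+dv=qp^2-\frac13p^3+\frac13(p-q)_+^3$. Hence
\begin{equation}
\begin{gathered}
K=\int_0^\infty\Delta(v)^2dv+\tfrac13\big\langle(p-q)_+^3\big\rangle,\\
\Delta(v)=\langle(q-v)_+\rangle-(p-v)_+ .
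\end{gathered}
\label{K}
\end{equation}
Thus $K$ is nonnegative and convex in the distribution of $q$, a property
known for other Parisi functionals~\cite{convex}. We shall also use Taylor's
formula: if $F'(0)=0$, then
\begin{equation}
\langle F(q)\rangle-F(p)=\int_0^\infty F''(v)\Delta(v)\,dv .
\label{Taylor}
\end{equation}

We first check the homogeneous state $p=q^*$. For $q\ge q^*$ we have
$V(q)\ge s$. For $\phi=q^*-q\in[0,q^*]$,
\[
V(q)-s+\tfrac u3\phi^3=\tfrac a2\phi^2(q^*-\phi)+\tfrac{2u-w}6\phi^3+\tfrac y4\phi^4 .
\]
This is nonnegative if $w\le2u$, and for any $w$ close to $T_K$. We assume one
of these conditions. The frozen state is then RS and $\Omega[q^*]=0$.

The barrier $B$ is the height of the lowest pass out of this state. That is,
we take the maximum of $\Omega$ along a path from $p=q^*$ to a profile with
$\Omega<0$, and minimize over paths. Paths are continuous in the norm
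$\int[(\nabla p)^2+(q^*-p)^2]$. The same construction with $L$ in place of
$\Omega$ defines $B_0$. For $d\ge2$, $B_0$ is the action of the RS instanton,
the least action nontrivial solution of $\nabla^2p=V'(p)$~\cite{bounce}.

Our results are as follows. First, $B>B_0$ for all $T_K<T<T_A$ and $d\ge2$.
Second, as $T\to T_K$ in any $d\ge2$,
\begin{equation}
\frac B{B_0}=1+\frac{s}{2(d-1)c}+O\big(s^2\ln\tfrac1s\big).
\label{RK}
\end{equation}
Third, as $T\to T_A$ in $2\le d\le4$, where $B_0\propto(t_A-t)^{(6-d)/4}$,
\begin{subequations}
\label{RA}
\begin{align}
&\frac B{B_0}\to\frac12\bigg(1+\sqrt{\frac{\lambda_A}{2\lambda_A-1}}\bigg),
&&\lambda_A>\tfrac12,\label{RAa}\\
&B\asymp(t_A-t)^{(16-3d)/12},&&\lambda_A=\tfrac12,\label{RAb}\\
&\liminf B>0,&&0<\lambda_A<\tfrac12 .\label{RAc}
\end{align}
\end{subequations}
Here $\asymp$ means upper and lower bounds up to constant factors.

We begin with the sign. Put $z=q/q^*$ and
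\[
W=\tfrac y4q^2(q^*-q)^2,\qquad k=3z^2-2z^3,\qquad \rho=1-k .
\]
Then $V=W+sk$, since both sides are quartics with the same leading coefficient
and the same values and slopes at $0$ and $q^*$. It follows that
$L=\int[\frac12(\nabla p)^2+W]-sN$, where $N=\int\rho(p)$ measures the volume
of the droplet. In Eq.~(\ref{Om}) try $q=p$ for $x<1-\epsilon$ and $q=q^*$ for
$x>1-\epsilon$. Equation (\ref{K}) gives
$K=\frac13\epsilon^2(q^*-p)^2(q^*+2p)=\frac13\epsilon^2q^{*3}\rho(p)$. For every
profile, therefore,
\begin{equation}
\Omega[p]\ge(1+\epsilon)L[p]-\tfrac12c\,\epsilon^2N[p].
\label{trial}
\end{equation}
The right side is $1+\epsilon$ times the RS action with a shifted $s$ and the
same $W$. A path that ends at $\Omega<0$ also ends at negative shifted action,
so
\begin{equation}
B\ge(1+\epsilon)\,B_0\Big(s+\frac{c\,\epsilon^2}{2(1+\epsilon)}\Big).
\label{low}
\end{equation}
Because the RS instanton is stationary, $\partial B_0/\partial s=-N$, which is
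finite. The right side of Eq.~(\ref{low}) is thus
$B_0(1+\epsilon)-O(\epsilon^2)$, and $B>B_0$.

We now turn to $T\to T_K$. Let $\kappa=q^*\sqrt{y/2}$ and
$\sigma=\kappa q^{*2}/6$, so that $(\sigma k')^2=2W$. For a vector field
$\mathbf X$ with $|\mathbf X|\le1$, we complete the square as in
Ref.~\cite{Bog} and integrate by parts:
\begin{equation}
\begin{gathered}
L[q]=\int\Big[\tfrac12|\nabla q-\sigma k'(q)\mathbf X|^2+\gamma W(q)+J\rho(q)\Big],\\
\gamma=1-\mathbf X^2,\qquad J=\sigma\nabla\cdot\mathbf X-s .
\end{gathered}
\label{cal}
\end{equation}
We always take $\mathbf X=X(r)\hat{\mathbf r}$. Let $\omega$ be the volume of
the unit ball. If $X(R)=1$, then
\[
\int_{r<R}J=f(R)\equiv\omega R^{d-1}(d\sigma-sR).
\]
This thin wall energy peaks at $R_c=(d-1)\sigma/s$, where it equals
$f_c=\omega R_c^ds/(d-1)$, of order $s^{1-d}$.

To bound $B_0$ from below we may replace each $q^*-p$ by its radially
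decreasing rearrangement, which does not increase $L$~\cite{LL}. The value
$p(R_c)$ then varies continuously along the path. Suppose $p(R_c)\ge q^*/2$,
and take $X=s\min(r,R_c)/d\sigma$. Inside $R_c$ we have $J=0$. Outside,
$J\ge-s$, $\gamma$ is a positive constant and $\rho\le CW$. So $L\ge0$ for
small $s$, and every path must reach a profile with $p(R_c)=q^*/2$.

For that profile take $X=2rR_c/(r^2+R_c^2)$, and let $\xi=|r-R_c|/(r+R_c)$.
Then $\gamma\ge\xi^2$, $|J|\le Cs\xi$ and
$|\rho-\mathbf 1_{r<R_c}|\le CW$. Equation (\ref{cal}) gives
$L\ge f_c+\int W(\xi^2-Cs\xi)$. The last integrand is negative only in a shell
of thickness $O(1)$, where it is $O(s^2)$. Hence $B_0\ge f_c[1-O(s^2)]$. We
insert this into Eq.~(\ref{low}) and choose
\begin{equation}
\epsilon=\frac{s}{(d-1)c},
\label{eps}
\end{equation}
which yields $B\ge f_c[1+\epsilon/2-O(s^2)]$.

The upper bound must hold for every $q(\mathbf r,x)$. Choose $q_M>q^*$ so that
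$V'\ge uq^{*2}$ above $q_M$. Cutting $q$ off at $q_M$ cannot increase the
gradient energy, $V-up^2q$, or $\langle(q-v)_+\rangle$. We may therefore assume
$q\le q_M$.

As a path we use $p_R=P(r-R)$ for $-\ell\le R\le3R_c$, with
$\ell=(2/\kappa)\ln(1/s)$. For $|\zeta|\le\ell-1$, $P(\zeta)$ is the kink
$q^*/(1+e^{-\kappa\zeta})$, which obeys $P'=\sigma k'(P)$. It is joined
linearly to $0$ at $\zeta=-\ell$ and to $q^*$ at $\zeta=\ell$, and is constant
beyond. Put $R_{1,2}=R\mp\ell$. From $V\ge0$ and the stability of the frozen
state, $\Omega[p_R]\le2L[p_R]+s\omega R_2^d$. This is below $f_c$ for
$R\le\eta R_c$, if $\eta$ is a small enough constant.

For $R\ge\eta R_c$ we choose $X=r/R_1$ in the core $r<R_1$, $X=1$ in the wall
$R_1<r<R_2$, and $X=[1-s(r-R_2)^2]_+$ in the exterior. Then $\gamma W(p_R)=0$,
and the square in Eq.~(\ref{cal}) contributes only $O(s^4R^{d-1})$ to $L[p_R]$.
Since $\rho(P(\zeta))-\mathbf 1_{\zeta<0}$ is odd and decays exponentially,
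\[
L[p_R]=f(R)+O(f'')=f(R)+O(s^{3-d}).
\]
In particular $B_0=f_c[1+O(s^2)]$. Dropping the square in $L[q]$ leaves a local
problem:
\begin{equation}
\begin{gathered}
\Omega[p_R]\le f(R)+\int\max_qG+O(s^{3-d}),\\
G=J[\langle k(q)\rangle-k(p)]-\gamma\langle W(q)\rangle-uK .
\end{gathered}
\end{equation}
By Eqs.~(\ref{K}) and (\ref{Taylor}), at every point
\begin{equation}
G\le\int_0^{q_M}(Jk''\Delta-u\Delta^2)\,dv\le CJ^2 .
\label{crude}
\end{equation}
In the wall $J=O(s)$, so the wall contributes $O(s^{3-d}\ell)$.

In the exterior $p=q^*$. On $[0,q_M]$ we have
$W+\frac u3(q^*-q)_+^3\ge\rho/C$, so $G\le0$ wherever $\gamma\ge C|J|$. This
holds where $X=0$. Where $X>0$, we have $\gamma\ge s(r-R_2)^2$ and
$|J|\le Cs(1+r-R_2)$, so it fails only in a shell of thickness $O(1)$. By
Eq.~(\ref{crude}) the exterior contributes $O(s^{3-d})$.

In the core $p=0$, and $J=f(R_1)/\omega R_1^d$ is constant. If $J\le0$, then
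$f(R)<0$ and Eq.~(\ref{crude}) gives $\Omega\le f(R)+O(s^{2-d})$. This lies far
below $f_c$, and is negative at $R=3R_c$. If $J>0$, define
$n(q)=\frac12z^2(3-z)$ for $z\le1$, continued linearly for $z>1$. For $z\le1$
we have $k-n=\frac32z^2(1-z)$ and $z^2\le n$, while $k\le n$ for $z>1$.
Maximizing a quadratic in $1-z$ then gives
\[
Jk-\gamma W\le J(1+CJ/\gamma)\,n .
\]
Now apply Eq.~(\ref{Taylor}) to $n$ and complete the square in $\Delta$. Since
$\int n''^2dv=3/q^{*3}=2u/c$, we get $G\le J^2(1+CJ/\gamma)^2/2c$. Together with
Eq.~(\ref{crude}), this gives $G\le J^2/2c+CJ^2\min(1,J/\gamma)$. Integrating
over the core with $\gamma\ge1-r/R_1$, we find
\begin{equation}
\Omega[p_R]\le f(R)+\frac{f(R)^2}{2c\,\omega R^d}+O(s^{3-d}\ell).
\end{equation}
The second term has slope $O(s^{3-d})$, and
$f(R)\le f_c-s^{3-d}(R-R_c)^2/C$. The maximum over $R$ is therefore
$f_c(1+\epsilon/2)+O(s^{3-d}\ell)$. This matches the lower bound and proves
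Eq.~(\ref{RK}). One step of RSB, with breakpoint $1-\epsilon$, is thus optimal
to this order.

To compare with Ref.~\cite{DSW05}, set $d=3$ and define an effective tension by
$B=16\pi\sigma_{\rm eff}^3/3s^2$. With $\theta=(t-t_K)/(t_A-t_K)$, we have
$\sigma\simeq\sigma_K(1-3\theta/8)$ and $s/c\simeq w\theta/32u$. To first order,
\begin{equation}
\sigma_{\rm eff}=\sigma\Big(1+\frac{\sigma}{6cR_c}\Big)
=\sigma_K\Big[1-\Big(\frac38-\frac{w}{384u}\Big)\theta\Big].
\end{equation}
The $3/8$ comes from the drift of $q^*$ and is present without RSB. The RSB
term is small and stiffens the interface. The slopes reported in
Ref.~\cite{DSW05}, about $10$ for $w=1$ and $5$ for $w=3$, are incompatible
with these bounds.

The breakpoint found there is, however, reproduced. Equation (\ref{trial}) is
optimized by $\epsilon=L/cN$. For the planar RS instanton at $u=w=y=1$ put
$D=(M-b\phi/3+\phi^2/2)^{1/2}$. Then $L=2\int\phi D\,d\phi$ and
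$N=2\int\rho\,d\phi/(\phi D)$, taken from $0$ to the first zero of $D$. At
$\theta=0.08$ these elementary integrals give $L=0.060$ and $N=12.6$, while
$c=0.192$. Hence $1-\epsilon=0.975$, the value quoted in Ref.~\cite{DSW05}.
This indicates that we are describing the same solution, and that the
disagreement concerns the free energy assigned to it.

We next consider $T\to T_A$, where $M\propto(t_A-t)^{1/2}\to0$, and assume
$\lambda_A>0$. Write $\psi=q^*-p$, $\phi=q^*-q$ and
$Q[\phi]=\int[(\nabla\phi)^2+M\phi^2]$, so that
\[
L[q]=\tfrac12Q[\phi]+\int\big(-\tfrac b6\phi^3+\tfrac y4\phi^4\big).
\]
Let $Q=Q[\psi]$ and $Z=b\int\psi^3/Q$. Let $\psi_0$ be the positive radial
solution of $-\nabla^2\psi_0+M\psi_0=\frac b2\psi_0^2$, and put
$S=\frac b8\int\psi_0^3\propto M^{3-d/2}$. The sharp Gagliardo-Nirenberg
inequality~\cite{Wein} states that $Q\ge SZ^2$, with equality for
$\psi=Z\psi_0/2$. For $d\le4$, Sobolev's inequality also gives
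$\int\psi^4\le CMQ^2/S$.

For the lower bound try $q=p-(1-\lambda)\chi$ for $x<\lambda$ and
$q=p+\lambda\chi$ for $x>\lambda$, with $\chi\ge0$. Then $\langle q\rangle=p$
and $K=\frac13\lambda(1-\lambda)^2\chi^3$. Using $2u(1-\lambda)=b$, the
expression in Eq.~(\ref{Om}) becomes, apart from quartic terms,
\[
L[p]+\lambda(1-\lambda)\Big\{-\tfrac12Q[\chi]
+b\int\big(\tfrac12\psi\chi^2-\tfrac\lambda3\chi^3\big)\Big\}.
\]
We take $\chi=\alpha\min(\psi,\lambda p)$ with $\alpha=(Z-1)_+/\lambda Z$. The
cutoff keeps $q\ge0$. It does not increase $Q[\chi]$, and it changes the cubic
terms by $O(\int\psi^4)$. Thus
\begin{equation}
\begin{gathered}
\Omega[p]\ge Q\,\frac{\Phi(Z)}{Z^2}-C\int\psi^4,\\
\Phi(Z)=\frac{Z^2}2-\frac{Z^3}6+\frac{1-\lambda}{6\lambda}(Z-1)_+^3 .
\end{gathered}
\label{Phi}
\end{equation}
For $\lambda\ge\frac12$ the function $\Phi/Z^2$ decreases, because the
derivative of $(Z-1)_+^3/Z^2$ is less than one. Fix $Z_*$. Every profile with
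$Q\le SZ_*^2$ has $Z\le Z_*$, and hence
$\Omega\ge Q[\Phi(Z_*)-CMZ_*^4]/Z_*^2$. If the bracket is positive, every path
must cross $Q=SZ_*^2$, so
\begin{equation}
B\ge S\big[\Phi(Z_*)-CMZ_*^4\big].
\label{lowA}
\end{equation}
For $\lambda<\frac12$ this remains true with $\Phi$ evaluated at
$\lambda=\frac12$, which only lowers it. The same argument for $L$, with
$Z_*=2$, gives $B_0\ge2S/3$.

For the upper bound we use the path $\psi=Z\psi_0/2$, $Z\ge0$. On it
$L=S(Z^2/2-Z^3/6)+\frac y4\int\psi^4$, and $\int\psi_0^4\asymp SM$. Hence
$B_0=\frac23S[1+O(M)]$. Put $\mu=b\psi_0/2$, so that $\int\mu^3=b^2S$. The
positive function $\psi_0$ is a zero mode of $-\nabla^2+M-\mu$, and hence its
ground state. Therefore $Q[\phi]\ge\int\mu\phi^2$ for all $\phi$, with equality
for $\phi=\psi$. The problem again becomes local:
\[
\Omega[p]\le L[p]+\int\max_q\Gamma,\qquad
\Gamma=U(\psi)-\langle U(\phi)\rangle-uK,
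\]
with $U(\phi)=\frac\mu2\phi^2-\frac b6\phi^3+\frac y4\phi^4$.

Let $\delta=p-q$ and $\tau=p-v$, both at most $p$. For any function $g(\tau)$
we have $-\Delta^2\le g^2-2g\Delta$. So
$\Gamma\le u\int g^2d\tau+\langle\Pi(\delta)\rangle$, where
\begin{equation}
\begin{split}
\Pi(\delta)={}&U(\psi)-U(\psi+\delta)-\tfrac u3\delta_+^3\\
&-2u\int_{-\infty}^pg(\tau)\,[(\tau-\delta)_+-\tau_+]\,d\tau .
\end{split}
\end{equation}
This function satisfies $\Pi(0)=0$ and
$\Pi''=-U''(\psi+\delta)-2u\delta_+-2ug(\delta)$. We choose
$g=g_0+g_1\mathbf 1_{p/2<\tau<p}$, with $A=(Z-1)\mu$ and
\begin{equation}
\begin{gathered}
2ug_0=\big[A+b\tau-2u\tau_+-3y(\psi+\tau)^2\big]_+,\\
up\,g_1=U'(\psi)-2u\int_0^pg_0\,d\tau .
\end{gathered}
\end{equation}
The second line makes $\Pi'(0)=0$. The first makes $\Pi''\le0$ for
$\delta<p/2$. For $\delta>p/2$ we have
$\Pi''\le A-u\lambda p-2ug_1<0$, since $\psi$ and $\mu$ are small. Hence
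$\Pi\le0$, and
\begin{equation}
\Gamma\le u\int g_0^2d\tau+\tfrac12up\,g_1^2 .
\label{Gam}
\end{equation}
The function $g_0$ lies below a triangle of height $A_+/2u$ whose base runs
from $-A_+/b$ to $A_+/2u\lambda$. Consequently
$u\int g_0^2d\tau\le(1-\lambda)A_+^3/6\lambda b^2$. The second term is quartic
in $\psi$ and $\mu$. Integration over space gives
\begin{equation}
\Omega[p]\le S\big[\Phi(Z)+CM(1+Z^4)\big],
\label{upA}
\end{equation}
with the same $\Phi$ as in the lower bound.

If $\lambda_A>\frac12$, then $\Phi$ has its maximum at
$Z_*=1+\sqrt{\lambda/(2\lambda-1)}$, where $\Phi=Z_*/3$, and it turns negative
at a finite $Z$. Equations (\ref{lowA}) and (\ref{upA}) give
$B=\frac13SZ_*[1+O(M)]$, which proves Eq.~(\ref{RAa}). To leading order the
barrier is attained by a one-step droplet with breakpoint $\lambda$:
\begin{equation}
\begin{gathered}
p=q^*-\tfrac12Z_*\psi_0,\qquad q_1=q^*-\tfrac12\psi_0,\\
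q_0=q^*-\tfrac12\big[1+(Z_*-1)/\lambda\big]\psi_0 .
\end{gathered}
\end{equation}
The enhancement does not depend on $d$. It is $16\%$ at $\lambda_A=0.7$ and
$37\%$ at $\lambda_A=0.6$.

The case $\lambda_A=\frac12$ is $w=u$, the main example of Ref.~\cite{DSW05}.
At $\lambda=\frac12$ the cubic terms cancel, and $\Phi=Z/2-1/6$ for $Z\ge1$.
Taking for $Z_*$ a small multiple of $M^{-1/3}$ in Eq.~(\ref{lowA}) gives
$B\ge SM^{-1/3}/C$.

For the converse we need the sign of the quartic term when $Z$ is large and
$\psi$ is small. To leading order the triangle is then
$\frac12(\psi-|\tau|)_+$, and $g_1=-\psi^2/q^*$ with $q^*=u/2y$. Three quartic
terms arise. The action $L[p]$ contributes $\frac14y\psi^4$. The term
$3y(\psi+\tau)^2$ in $g_0$ contributes
\[
-\tfrac32y\int(\psi-|\tau|)_+(\psi+\tau)^2d\tau=-\tfrac74y\psi^4 .
\]
The last term of Eq.~(\ref{Gam}) contributes $y\psi^4$. Their sum is
$-\frac12y\psi^4$, with relative corrections $O(Z^{-1}+\psi)$. Since
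$\lambda=\frac12-O(M)$, for $Z$ above a constant we obtain
\[
\Omega\le S\big[\tfrac12Z+CMZ^3-MZ^4/C\big].
\]
This is at most $CSM^{-1/3}$. It becomes negative at $Z$ of order $M^{-1/3}$,
where $\psi=O(M^{2/3})$ is still small. Smaller $Z$ is covered by
Eq.~(\ref{upA}). Hence $B\asymp M^{8/3-d/2}$, which is Eq.~(\ref{RAb}). In
three dimensions the barrier exponent is $7/12$ instead of $3/4$.

Finally, if $\lambda_A<\frac12$, then $\Phi/Z^2\ge(1+Z)/C$. With
$E=Q+\int\psi^3$, Eq.~(\ref{Phi}) gives $\Omega\ge E/C-C\int\psi^4$. For
$d\le4$ and $E\le1$, the Gagliardo-Nirenberg bound on $\|\psi\|_4$ in terms of
$\|\nabla\psi\|_2$ and $\|\psi\|_3$ gives $\int\psi^4\le CE^{4/3}$, uniformly
in $M$. Every path must therefore cross a fixed small level of $E$, on which
$\Omega$ exceeds a positive constant. This proves Eq.~(\ref{RAc}). The barrier
thus vanishes at $T_A$ precisely when $\lambda_A\ge\frac12$. This is the range
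to which mode coupling theory confines its exponent parameter~\cite{Gotze},
obtained here from a static calculation.

The sign of the effect has a simple interpretation. The slope of
Eq.~(\ref{trial}) with respect to the breakpoint shows that the RS droplet
assigns a configurational entropy $-L/T$ to its interior. On the barrier this
is negative, as it is in the small cavities of Refs.~\cite{FM07,ZF10}. The
states counted by the RS action are then absent from a typical droplet, which
must use states of higher free energy. As in the random energy
model~\cite{Derrida}, the penalty is quadratic in the entropy deficit,
$L^2/2cN$. Fluctuations among the metastable states do cause the RSB, as
proposed in Ref.~\cite{DSW05}, but they add a positive term of order $R^{d-2}$.

In summary, replica symmetry breaking raises the barrier of entropic droplets
throughout the activated regime. Near $T_K$ the relative increase is
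$s_c/[2(d-1)c_c]$, and the law $B\propto s_c^{1-d}$ survives any number of RSB
steps. Near $T_A$ the exponent parameter fixes the increase, and at
$\lambda_A=\frac12$ the scaling law itself changes. The instanton therefore
gives no support to wetting. If wetting occurs, it must come from fluctuations
about the saddle point, such as the random field roughening of
Ref.~\cite{BC17}, which we have not treated. Nor have we addressed how the
static barrier is related to the actual escape dynamics~\cite{rare}.

\end{document}
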